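\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Uniqueness of static black holes in the Brans-Dicke-Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static, asymptotically flat solutions of the Brans-Dicke-Maxwell theory are classified in all dimensions $D\ge5$. We assume no spatial symmetry, and allow simultaneous electric and magnetic fields as well as disconnected and degenerate horizons. We first show that an electric and a magnetic field cannot coexist, whatever the coupling to the scalar field. It follows that degenerate horizons do not occur. For $\omega>-(D-1)/(D-2)$, the only solutions are then Minkowski spacetime and the nonextremal black holes of Cai and Myung. At $\omega=-(D-1)/(D-2)$ the Maxwell field must vanish. Below this value, uniqueness is obtained for charged black holes with a connected horizon.
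\end{abstract}

\maketitle

The Brans-Dicke (BD) theory [1] replaces the Newton constant by a scalar field, and a basic question is whether a black hole can detect this replacement. In the four dimensional vacuum theory it cannot [2]. Cai and Myung [3] found that the answer for charged black holes depends on the dimension $D$. For $D=4$ one recovers the Reissner-Nordstr\"om solution with a constant scalar. For $D>4$ the Maxwell field sources the scalar, and there is a two-parameter family of black holes with a nontrivial scalar field, conformal to the dilaton black holes of Gibbons and Maeda [4]. These solutions are spherical and purely electric by construction. In higher dimensions, however, a magnetic flux can thread a nonspherical horizon or a two-cycle outside it, so other static solutions are conceivable.

Several parts of the uniqueness problem have been solved with the positive mass method of Bunting and Masood-ul-Alam [5], which was carried to the higher dimensional vacuum in Ref. [6]. Gibbons, Ida and Shiromizu [7], extending the four dimensional work [8], treated every dilaton coupling, but assumed a purely electric field and a nondegenerate horizon. The theorem of Emparan, Ohashi and Shiromizu [9] covers, by duality, a purely magnetic field, and sets aside the case where both fields are present. Kunduri and Lucietti [10] allowed both fields, but in the Einstein-Maxwell theory, without a scalar. Degenerate horizons were excluded in the vacuum by Khuri and Woolgar [11]. For a scalar with negative kinetic energy, spherical solutions are studied in Ref. [12], and their uniqueness is discussed in Ref. [13]. To our knowledge, the problem with the scalar, electric and magnetic fields all present has remained open.

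In this paper we solve it for the whole range of $\omega$ considered in Ref. [3], with degenerate horizons allowed. The new ingredient is that, for $D\ge5$, the absence of energy flux in a static spacetime is incompatible with the leading multipoles of an electric and a magnetic field. This fact depends neither on the couplings nor on the interior of the spacetime.

Throughout, $d=D-3\ge2$ and $n=d+2$. The theory is defined by
\begin{equation}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\Big(\phi R-\frac{\omega}{\phi}(\nabla\phi)^2-F_{\mu\nu}F^{\mu\nu}\Big),\qquad \phi>0. \tag{1}
\end{equation}
We pass to the Einstein frame and introduce three constants,
\begin{equation}
\bar g_{\mu\nu}=\phi^{2/(d+1)}g_{\mu\nu},\qquad \zeta=\ln\phi,\qquad
a=\omega+\frac{d+2}{d+1},\qquad \lambda=\frac{d-1}{d+1},\qquad k=\frac{d+1}{d}. \tag{2}
\end{equation}
For every real $a$ the Lagrangian becomes $\bar R-a(\bar\nabla\zeta)^2-\phi^{-\lambda}F^2$, with indices now raised by $\bar g$. The field equations are
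\begin{gather}
\bar R_{\mu\nu}=a\,\partial_\mu\zeta\,\partial_\nu\zeta+2\phi^{-\lambda}\Big(F_{\mu\rho}F_\nu{}^\rho-\frac{F^2}{2(d+1)}\bar g_{\mu\nu}\Big), \tag{3}\\
2a\bar\nabla^2\zeta=-\lambda\phi^{-\lambda}F^2,\qquad \bar\nabla_\mu(\phi^{-\lambda}F^{\mu\nu})=0,\qquad dF=0. \tag{4}
\end{gather}

By a static, asymptotically flat solution we mean one with the following three properties.

(H1) The exterior region is $\mathbb R\times\Sigma$, with $\Sigma$ connected, and
\begin{equation}
d\bar s^2=-V^2dt^2+h_{ij}dx^idx^j,\qquad F=d\psi\wedge dt+B. \tag{5}
\end{equation}
Here $V>0$, $h$, $\phi$, $\psi$ and the two-form $B$ are smooth fields on $\Sigma$. The existence of the potential $\psi$ is automatic if $\Sigma$ is simply connected, which for $a\ge0$ is the usual consequence of topological censorship [14,10].

(H2) $\Sigma$ is the union of a compact set, one asymptotic end, and finitely many horizon collars (possibly none). In the end we take the usual expansions [7,9,10],
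\begin{equation}
V=1-\frac{\mu}{r^d}+O(r^{-d-1}),\quad h_{ij}=\Big(1+\frac{2\mu}{d\,r^d}\Big)\delta_{ij}+O(r^{-d-1}),\quad
\zeta,\psi=O(r^{-d}),\quad B_{ij}=O(r^{-d-1}). \tag{6}
\end{equation}
In such estimates, each Cartesian derivative is understood to gain one power of $1/r$.

(H3) Each collar borders a regular Killing horizon with a compact connected section $S$. That is, in Gaussian null coordinates with $\partial_v=\partial_t$,
\begin{equation}
d\bar s^2=-V^2dv^2+2dv\,(d\rho+\rho\beta_Ady^A)+q_{AB}dy^Ady^B,\qquad V^2=2\kappa\rho+O(\rho^2), \tag{7}
\end{equation}
the collar is $0<\rho<\rho_0$, and $\bar g$, $\zeta$ and $F$ are smooth up to $\rho=0$. The degenerate case $\kappa=0$ is allowed.

For $a\ne0$, set $\Gamma=2/k+\lambda^2/(2a)$. The solutions that we shall characterize are
\begin{gather}
ds^2=\phi^{-2/(d+1)}\Big[-f_+f_-\phi^{-\lambda}dt^2+\phi^{\lambda/d}\Big(\frac{dr^2}{f_+f_-}+r^2d\Omega_{d+1}^2\Big)\Big],\qquad
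\phi=f_-^{\lambda/(a\Gamma)},\qquad F_{tr}=\frac{Q}{r^{d+1}}, \tag{8}\\
f_+=1-\frac{r_+^d}{r^d},\qquad f_-=1-c\,\frac{r_+^d}{r^d},\qquad c=\frac{\Gamma Q^2}{d^2r_+^{2d}}<1. \tag{9}
\end{gather}
When $\Gamma=0$, the scalar is the limit $\phi=\exp[-\lambda Q^2/(ad^2r_+^dr^d)]$. For $a>0$ these are the black holes of Ref. [3], with $r_-^d=c\,r_+^d$ and $\alpha=\lambda^2/(ad\Gamma)$ in the notation used there. Our result is the following.

\medskip
\emph{Let $D\ge5$, and consider a solution satisfying} (H1)--(H3).

(i) \emph{For every $\omega$, either $\psi\equiv0$ or $B\equiv0$, and no horizon component is degenerate.}

(ii) \emph{If $a>0$, the solution is Minkowski spacetime with $\phi=1$ and $F=0$, or the region $r>r_+$ of} (8).

(iii) \emph{If $a=0$, then $F=0$, and $\bar g$ is the Minkowski or the Schwarzschild-Tangherlini metric.}

(iv) \emph{If $a<0$, $\psi\not\equiv0$, and $\psi$ takes a single value on the horizon, the solution is the region $r>r_+$ of} (8). \emph{The last condition holds whenever the horizon is connected.}
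\medskip

Besides the maximum principle and standard linear elliptic theory, the proof uses four known results. We write $\Delta_0$ for the flat Laplacian.

(R1) If $u\to0$ at infinity in $\mathbb R^n$ and $\Delta_0u=O(r^{-\nu-2})$, with $\nu>0$ not an integer, then $u$ is a finite sum of multipoles $Y_l/r^{2l+d}$ plus $O(r^{-\nu})$. Here $Y_l$ is a homogeneous harmonic polynomial of degree $l$ [15].

(R2) A smooth form $\Xi$ on a connected Riemannian manifold, satisfying $|d\Xi|+|\delta\Xi|\le C|\Xi|$ locally, vanishes identically if it vanishes on an open set [16].

(R3) Suppose that a complete manifold of dimension $n\ge4$ has positive scalar curvature, and an end in which the metric is $(1+m_0r^{-d})\delta_{ij}+O(r^{-d-1})$. Then $m_0>0$, whatever the other ends are. This is the positive mass theorem [17], in the form proved without dimension or spin restrictions in Ref. [18], Corollary 1.6.

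(R4) Let $(V,h)$ be a static vacuum solution with one end of the form (6). Suppose that the rest of the manifold is compact, and that the solution is smooth up to a boundary on which $V=0$ and $\nabla V\ne0$. Then it is the Schwarzschild-Tangherlini exterior, or Minkowski spacetime if the boundary is empty [6,11].

We begin by reducing the equations to $\Sigma$. From now on $\nabla$ and $\Delta$ refer to $h$. Put
\[
E=d\psi,\quad W=V\phi^{\lambda/2},\quad \mathcal E=\frac{|\nabla\psi|^2}{W^2},\quad \mathcal B=\phi^{-\lambda}B_{ij}B^{ij},\quad \mathcal Du=\frac1V\nabla^i(V\nabla_iu).
\]
Equations (3) and (4) give
\begin{gather}
dB=0,\qquad \nabla^i(\phi^{-\lambda}V^{-1}E_i)=0,\qquad \nabla^i(\phi^{-\lambda}VB_{ij})=0, \tag{10}\\
E^iB_{ij}=0, \tag{11}\\
\mathcal D\ln V=\frac{\Delta V}{V}=\frac{2d\,\mathcal E+\mathcal B}{d+1},\qquad 2a\,\mathcal D\zeta=\lambda(2\mathcal E-\mathcal B), \tag{12}\\
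R(h)=a|\nabla\zeta|^2+2\mathcal E+\mathcal B. \tag{13}
\end{gather}
The constraint (11) is the equation $\bar R_{ti}=0$. The first half of (i) is a special case of the following statement, in which the Einstein equations play no further part.

\medskip
(A) \emph{Let $(\Sigma,h)$ be connected, of dimension $n\ge4$, with an end in which $h_{ij}-\delta_{ij}=O(r^{-\eta})$ for some $\eta>0$. Let $f_1,f_2$ be positive functions equal to $1+O(r^{-\eta})$. Let $E$ and $B$ be a closed one-form and a closed two-form, both $O(r^{-\eta})$, with $\delta(f_1E)=0$ and $\delta(f_2B)=0$. If $E^iB_{ij}=0$, then $E\equiv0$ or $B\equiv0$.}
\medskip

The proof has three steps. In the first two, $\Xi$ denotes either form, $j$ its degree and $f$ its weight. Since $\delta\Xi=i_{\nabla\ln f}\Xi$ and $d\Xi=0$, its Cartesian components obey
\begin{equation}
h^{il}\partial_i\partial_l\Xi=O(r^{-1-\eta})\,\partial\Xi+O(r^{-2-\eta})\,\Xi. \tag{14}
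\end{equation}
By interior estimates on annuli, a bound $|\Xi|\le Cr^{-\nu}$ implies the corresponding bounds on all derivatives.

First, we show that $\Xi\equiv0$ if it decays faster than every power of $r$. We use Almgren's frequency function, in the manner of Ref. [19]. Let $s=\ln r$. The flow of $\nabla s/|\nabla s|^2$ identifies the far region with a half cylinder on which
\[
h'\equiv|\nabla s|^2h=ds^2+q_s,\qquad |\partial_sq_s|_{q_s}\le C\epsilon,\qquad \epsilon\equiv e^{-\eta s}.
\]
In this step all norms and integrals refer to $h'$. The field equation becomes $\delta'(w\Xi)=0$, where $w=f|\nabla s|^{-N}$ and $N=n-2j$, so that $\partial_s\ln w=N+O(\epsilon)$. Write $\Xi=ds\wedge\Xi_\perp+\Xi_\parallel$ and define $A=-\int_s^\infty\Xi_\perp\,ds$. Closedness and rapid decay give $\Xi=dA$, with $\partial_sA=\Xi_\perp$. Denoting the level spheres by $S_s$, let
\begin{equation}
H=\int_{S_s}w|A|^2,\qquad J=\int_{S_s}w|\Xi_\perp|^2,\qquad
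K=\int_s^\infty\! ds'\!\int_{S_{s'}}w|\Xi|^2=-\int_{S_s}w\langle A,\Xi_\perp\rangle. \tag{15}
\end{equation}
The last equality is an integration by parts, and it implies $K^2\le HJ$.

The stress tensor $\Theta(X,Y)=w[\langle i_X\Xi,i_Y\Xi\rangle-\frac12|\Xi|^2h'(X,Y)]$ has divergence $-\frac12|\Xi|^2dw$. Therefore the current $\Theta(\partial_s,\cdot)$ has divergence $-\frac12[N+O(\epsilon)]w|\Xi|^2$. Integrating over the region beyond $S_s$, we find
\[
\int_{S_s}w\big(|\Xi_\perp|^2-|\Xi_\parallel|^2\big)=[N+O(\epsilon)]K.
\]
Together with direct differentiation of (15), this gives
\begin{equation}
\frac{dK}{ds}=-2J+[N+O(\epsilon)]K,\qquad \frac{dH}{ds}=-2K+[N+O(\epsilon)]H. \tag{16}
\end{equation}
Suppose that $K>0$ for all large $s$. Then $H>0$ as well, and
\[
\frac d{ds}\ln\frac KH=-\frac{2(HJ-K^2)}{HK}+O(\epsilon)\le C\epsilon.
\]
Since $\epsilon$ is integrable, $K/H$ is bounded above. By (16), $H$ is then bounded below by a power of $r$, which contradicts the rapid decay. Hence $K=0$ for some $s$. Thus $\Xi$ vanishes near infinity, and by (R2) it vanishes everywhere.

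Second, we show that a nonzero $\Xi$ has a leading multipole. Let $\nu_*$ be the supremum of the $\nu$ for which $\Xi=O(r^{-\nu})$. It is finite by the first step. Choose $\nu<\nu_*$ and a noninteger $\nu'$ with $\nu_*<\nu'<\nu+\eta$. By (14), $\Delta_0\Xi=O(r^{-\nu'-2})$. By (R1), $\Xi$ is a finite sum of multipoles plus $O(r^{-\nu'})$, and the sum is nonzero because $\nu'>\nu_*$. Let $\Xi_0\neq0$ be its most slowly decaying term. The components of $\Xi_0$ are harmonic and homogeneous, of some degree $-\nu_0\le-d$. The leading order of the field equations shows that $\Xi_0$ is closed and coclosed in flat space.

A nonzero constant form times $r^{-d}$ is not closed, because $j<n$. So $\nu_0\ge d+1>j$. With $x=x^i\partial_i$, Cartan's formula gives $\Xi_0=d(i_x\Xi_0)/(j-\nu_0)$. The components of $i_x\Xi_0$ are homogeneous of negative degree, and they are harmonic because $\Xi_0$ is coclosed.

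Third, suppose that neither $E$ nor $B$ vanishes identically. By the second step their leading terms are
\begin{equation}
E_0=d\Big(\frac{Y}{r^{2l+d}}\Big),\qquad B_0=d\Big(\frac{P}{r^{2m+d}}\Big),\qquad i_xP=0. \tag{17}
\end{equation}
Here $Y\ne0$ is a homogeneous harmonic polynomial of degree $l\ge0$, and $P\ne0$ is a one-form whose components are such polynomials of degree $m$. The condition $i_xP=0$ forces $m\ge1$. Identifying vectors and one-forms by the flat metric, we have
\[
r^{2l+d+2}E_0=r^2\nabla Y-(2l+d)Yx,\qquad r^{2m+d+2}B_0=r^2dP-(2m+d)\,x\wedge P.
\]
From $i_xdP=(m+1)P$ we obtain $r^{2m+d}\,i_xB_0=-(m+d-1)P$.

The leading order of the constraint is $i_{E_0}B_0=0$. Contracting it with $x$ gives $P\cdot\nabla Y=0$. Using this and $x\cdot\nabla Y=lY$, the constraint itself becomes
\[
r^2\,i_{\nabla Y}dP-(2m+d)\,l\,YP+(2l+d)(m+d-1)\,YP=0,
\]
that is,
\begin{equation}
r^2\,i_{\nabla Y}dP=-\big[(d-2)\,l+d\,(m+d-1)\big]\,YP. \tag{18}
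\end{equation}
For $d\ge2$ the bracket is positive. Hence the irreducible polynomial $r^2$ divides $YP_i$ for each $i$, and so it divides $Y$ or every $P_i$. But a nonzero harmonic polynomial is never divisible by $r^2$. This contradiction proves (A).

We next consider the horizon. Equations (12) combine into
\begin{equation}
\mathcal D\Big(\ln V-\frac{2da}{d-1}\zeta\Big)=\mathcal B,\qquad
\mathcal D\Big(\ln V+\frac{2a}{d-1}\zeta\Big)=2\mathcal E. \tag{19}
\end{equation}
By (A), one of the two right hand sides vanishes identically. Call the corresponding function $U$, so that $\mathcal DU=0$.

In the coordinates (7), the flux of $V\nabla u$ through a surface of constant $\rho$ is
\begin{equation}
\int_S\big(V^2\partial_\rho u-\rho\beta^AD_Au\big)\sqrt q\,d^{d+1}y,\qquad D_A=\partial_A-\rho\beta_A\partial_\rho. \tag{20}
\end{equation}
Staticity means that $(d\rho+\rho\beta)/V^2$ is closed, which gives $D_AV^2=-V^2\partial_\rho(\rho\beta_A)$. At first order in $\rho$ this shows that $\kappa$ is constant on $S$. It also shows that $D_A\ln V$ is bounded. As $\rho\to0$, the flux (20) therefore tends to $\kappa\,{\rm Area}(S)$ for $u=\ln V$, and to zero for every $u$ that is smooth up to $\rho=0$. Since $\mathcal DU=0$, the flux of $V\nabla U$ is independent of $\rho$, and so it equals $\kappa\,{\rm Area}(S)$.

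On the other hand, $U\to-\infty$ uniformly as $\rho\to0$. Take a regular value $U_0$ below the minimum of $U$ on $\rho=\rho_0/2$. The level set $U=U_0$ in $0<\rho<\rho_0/2$ is a nonempty compact hypersurface. Applying the divergence theorem between it and a surface of small constant $\rho$, we obtain
\begin{equation}
\kappa\,{\rm Area}(S)=\int_{U=U_0}V|\nabla U|>0. \tag{21}
\end{equation}
This completes the proof of (i).

Since $\kappa>0$, the space can be doubled across the horizon. In a collar, $h=q+(d\rho+\rho\beta)^2/V^2$. With $\rho=\ell^2$, this metric extends smoothly to negative $\ell$ and is invariant under $\ell\to-\ell$. Gluing $\Sigma$ to its mirror copy in this way gives a smooth complete manifold $(M,h)$ with two ends. On $M$ the functions $\zeta$ and $\psi$ are smooth and even, while $V$ is smooth and odd, with $\partial_\ell V>0$ at $\ell=0$. If there is no horizon, we put $M=\Sigma$. As $\Delta V/V$ is smooth on $M$, Eq. (12) shows that $\mathcal E$ is bounded. Hence $\psi$ is constant on each horizon component.

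Statement (iii) is now immediate. For $a=0$, Eq. (12) gives $\mathcal B=2\mathcal E$, so both vanish by (A). Then $\bar g$ is Ricci flat and (R4) applies. The field $\phi$ is left undetermined in this case.

For $a>0$ we use the following version of the argument of Ref. [5]. Let
\begin{equation}
L=-4k\Delta+R(h) \tag{22}
\end{equation}
be the conformal Laplacian of $M$. The scalar curvature of $u^{4/d}h$ has the sign of $Lu$.

\medskip
(B) \emph{Let $a>0$. If $u>0$ is smooth on $M$, $Lu\ge0$, and $u=(1+V)/2+O(r^{-d-1})$ in the end of $\Sigma$, then $Lu=0$.}
\medskip

Suppose otherwise. Choose a smooth, compactly supported $j_1\not\equiv0$ with $0\le j_1\le Lu$, and a smooth $j_2>0$ equal to $r^{-d-4}$ far out in each end. By (13), $R(h)\ge0$ and $R(h)=O(r^{-2d-2})$. Hence the equations $Lz_i=j_i$ have positive solutions that decay in the ends. Comparison with the barriers $r^{-d}\pm r^{-d-1/2}$, followed by (R1), gives $z_i=c_ir^{-d}+O(r^{-d-1})$ with $c_i>0$. The maximum principle gives $u-z_1\ge0$. For $\varepsilon>0$, the function
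\[
u_\varepsilon=u-z_1+\varepsilon(1+z_2)
\]
thus satisfies $u_\varepsilon\ge\varepsilon$ and $Lu_\varepsilon>0$. So $u_\varepsilon^{4/d}h$ is complete and has positive scalar curvature. By (6), after a constant rescaling of the coordinates, it has the form required in (R3) with $m_0=-4c_1/d+O(\varepsilon)$. This is negative for small $\varepsilon$, a contradiction.

Let us first treat the case without an electric field, $\psi\equiv0$, with $a>0$. Here we follow Ref. [9]. By (12), $V$ is subharmonic on $\Sigma$, so either $V\equiv1$ and $\mathcal B=0$, or $|V|<1$ on $M$. For $u=(1+V)/2$, Eqs. (12) and (13) give
\begin{equation}
Lu=a\,u\,|\nabla\zeta|^2+\frac{\mathcal B}{2}\Big[1+\Big(1-\frac4d\Big)V\Big]. \tag{23}
\end{equation}
Since $|1-4/d|\le1$, both terms are nonnegative, and (B) forces $\nabla\zeta=0$ and $\mathcal B=0$. The solution is therefore a vacuum one with $\phi=1$. By (R4) it is Minkowski spacetime, or (8) with $Q=0$.

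It remains to study $\psi\not\equiv0$, with $a\neq0$. Now $B=0$ by (A). There must be a horizon, since otherwise the maximum principle would give $\psi\equiv0$. Define
\[
T=V\phi^{-2da/(d-1)},\qquad \sigma=\ln W,\qquad \tau=\ln T,\qquad\text{so that}\qquad \sigma-\tau=\frac{a\Gamma}{\lambda}\zeta.
\]
Equations (10), (12) and (19) read
\begin{equation}
\mathcal D\sigma=\Gamma\mathcal E,\qquad \mathcal D\tau=0,\qquad \mathcal D\zeta=\frac\lambda a\mathcal E,\qquad \nabla^i(VW^{-2}\nabla_i\psi)=0. \tag{24}
\end{equation}
The metric $\hat h=V^{2/d}h$ has Laplacian $V^{-2/d}\mathcal D$. The spatial components of (3) give its Ricci tensor,
\begin{equation}
\begin{split}
{\rm Ric}(\hat h)&=k\,(d\ln V)^2+a\,d\zeta^2-2W^{-2}d\psi^2\\
&=k\,d\tau^2+\frac{2a}{\lambda}\,d\zeta\,(d\sigma+d\tau)-2W^{-2}d\psi^2,
\end{split}\tag{25}
\end{equation}
where products of one-forms are symmetrized.

We first show that for $a>0$ all horizon components have the same potential. The conformal factor used for this is that of Refs. [7,8]. Put $\chi=\sqrt\Gamma\,\psi$ and $p=2/(k\Gamma)$. Then $0<p<1$ and $V=W^pT^{1-p}$, and (25) becomes
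\begin{equation}
{\rm Ric}(\hat h)=k\Big[p\,\frac{dW^2-d\chi^2}{W^2}+(1-p)\,d\tau^2\Big]. \tag{26}
\end{equation}
By (24), the functions $Z_\pm=W\pm\chi$ satisfy $\mathcal DZ_\pm=|\nabla Z_\pm|^2/W\ge0$ on $\Sigma$. On the horizon $\partial_\ell Z_\pm=\partial_\ell W>0$, so they are not constant and have no maximum there. They tend to $1$ at infinity. The strong maximum principle then gives $W+|\chi|<1$, on the horizon as well as on $\Sigma$. Likewise $T<1$. Extending $W$ and $T$ as odd functions, we obtain a smooth positive function on $M$,
\begin{equation}
u=\tfrac12\big[(1+W)^2-\chi^2\big]^{p/2}(1+T)^{1-p}. \tag{27}
\end{equation}
In the end of $\Sigma$ we have $u=(1+V)/2+O(r^{-2d})$, as required in (B).

To compute $Lu$, define $\varrho>0$ and $\theta$ on $\Sigma$ by
\[
\cosh\varrho=\frac{1+W^2-\chi^2}{2W},\qquad \tanh\theta=\frac{2\chi}{1-W^2+\chi^2}.
\]
These are good coordinates on the region $W>0$, $W+|\chi|<1$, and in them
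\[
\frac{dW^2-d\chi^2}{W^2}=d\varrho^2-\sinh^2\!\varrho\,d\theta^2.
\]
The first and last equations in (24) say that $(W,\chi)$ is a harmonic map from $(\Sigma,\hat h)$ into this metric. In particular,
\[
\mathcal D\varrho=-\sinh\varrho\cosh\varrho\,|\nabla\theta|^2.
\]
We have $u=|V|^{1/2}u_1^pu_2^{1-p}$, where $(u_1,u_2)$ is $(\cosh\frac\varrho2,\cosh\frac\tau2)$ on $\Sigma$, and $(\sinh\frac\varrho2,|\sinh\frac\tau2|)$ on the mirror copy. With the upper sign on $\Sigma$ and the lower sign on the copy,
\[
\frac{4\mathcal Du_1}{u_1}=|\nabla\varrho|^2-2\cosh\varrho\,(\cosh\varrho\mp1)|\nabla\theta|^2,\qquad \frac{4\mathcal Du_2}{u_2}=|\nabla\tau|^2.
\]
Also, for $\tilde u=u_1^pu_2^{1-p}$,
\[
\frac{\mathcal D\tilde u}{\tilde u}=p\frac{\mathcal Du_1}{u_1}+(1-p)\frac{\mathcal Du_2}{u_2}-p(1-p)\Big|\nabla\ln\frac{u_1}{u_2}\Big|^2.
\]
The conformal covariance of $L$ and the trace of (26) now give
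\begin{equation}
\frac{Lu}{u}=|V|^{2/d}R(\hat h)-4k\frac{\mathcal D\tilde u}{\tilde u}
=kp\,(\cosh\varrho\mp1)^2|\nabla\theta|^2+4kp(1-p)\Big|\nabla\ln\frac{u_1}{u_2}\Big|^2. \tag{28}
\end{equation}
Thus $Lu\ge0$ off the horizon, and by continuity on all of $M$. By (B), $\theta$ is constant on $\Sigma$. On the horizon $\tanh\theta=2\chi/(1+\chi^2)$, which is injective for $|\chi|<1$. So $\psi$ takes one value $\psi_H$ on the whole horizon.

From here on the sign of $a$ is irrelevant, and (ii) and (iv) are proved together. We reduce the problem to the vacuum one, following an idea of Ref. [20]. By the maximum principle, $\psi_H\ne0$, and $X=\psi/\psi_H$ lies in $(0,1)$ on $\Sigma$. Let $c=\Gamma\psi_H^2$. By (24), $W^2-\Gamma\psi^2$ solves the same linear equation as $\psi$. So does $W^2-\Gamma\psi^2-1+(1+c)X$, which vanishes on the horizon and at infinity, and hence everywhere. Therefore
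\begin{equation}
W^2=(1-X)(1-cX). \tag{29}
\end{equation}
Near the horizon $W^2/\rho$ has a positive limit, while $0<1-X=O(\rho)$. This gives $c<1$.

Next let $\zeta_*=(\lambda/a\Gamma)\ln(1-cX)$, read as $-(\lambda/a)\psi_H^2X$ if $\Gamma=0$. In either case
\begin{equation}
d\zeta_*=-\frac\lambda a\,\psi_H^2\,(1-X)\,W^{-2}dX. \tag{30}
\end{equation}
The last equation in (24) then gives $\mathcal D\zeta_*=(\lambda/a)\mathcal E=\mathcal D\zeta$. Multiply $\mathcal D(\zeta-\zeta_*)=0$ by $V(\zeta-\zeta_*)$ and integrate over $\Sigma$. The boundary terms vanish by (6) and (20), so $\zeta=\zeta_*$. Consequently
\begin{equation}
T^2=\frac{1-X}{1-cX},\qquad d\sigma+d\tau=-\frac{dX}{1-X}. \tag{31}
\end{equation}
By (30) and (31), the last two terms in (25) cancel. We are left with ${\rm Ric}(\hat h)=k\,d\tau^2$, with $\tau$ harmonic for $\hat h$. These are the static vacuum equations for the metric $-T^2dt^2+h_0$, where $h_0=T^{-2/d}\hat h=\phi^{4a/(d-1)}h$.

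The pair $(T,h_0)$ is smooth up to the horizon, where $T=0$ and $\nabla T\ne0$. It also has expansions of the form (6), because $\hat h_{ij}=\delta_{ij}+O(r^{-d-1})$ and, by (R1), $\tau={\rm const}\cdot r^{-d}+O(r^{-d-1})$. Hence (R4) yields
\begin{equation}
T^2=1-\frac{R_0^d}{R^d},\qquad h_0=\frac{dR^2}{T^2}+R^2d\Omega_{d+1}^2,\qquad R>R_0. \tag{32}
\end{equation}
Set $r_+^d=R_0^d/(1-c)$ and $Q=d\,r_+^d\psi_H$, and define a new radial coordinate by $X=r_+^d/r^d$. Then $1-X=f_+$, $1-cX=f_-$ and $R^d=r^df_-$, so that
\[
h_0=f_-^{2/d}\Big(\frac{dr^2}{f_+f_-}+r^2d\Omega_{d+1}^2\Big).
\]
Finally, $V^2=f_+f_-\phi^{-\lambda}$, $h=f_-^{-2/d}\phi^{\lambda/d}h_0$, $\phi=e^{\zeta_*}$ and $\psi=Q/(d\,r^d)$. In the BD frame this is exactly (8) and (9). The proof of (ii) and (iv) is complete.

We close with three comments. First, the restriction $D\ge5$ is sharp. For $d=1$ the bracket in (18) equals $m-l$, so electric and magnetic multipoles of equal order are compatible. Also $\lambda=0$, and the combinations (19) do not exist. Accordingly, the four dimensional theory has dyonic black holes and the degenerate Majumdar-Papapetrou black holes [21], both with a constant scalar. Neither has a regular counterpart in higher dimensions. The limit $r_-=r_+$ of (8) and the multicenter solutions of Ref. [22] do not contradict this, since their scalar $\zeta$ diverges at the would-be horizon.

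Second, the magnetic field cannot simply be added to the estimates of Refs. [7,10]. It contributes $[1/(d+1)-\lambda^2/(4a)]\mathcal B$ to $\mathcal D\ln W$. For $a>0$ this coefficient is negative when $\omega<(D-10)/4$, and the maximum principle for $W\pm\chi$ is then lost. Statement (A) avoids the difficulty because it is insensitive to the coupling. As $a$ runs over the positive numbers, (ii) covers the Einstein-Maxwell-dilaton theory with every nonzero dilaton coupling.

The same reasoning applies more widely. Consider the Lagrangian $\bar R-G_{IJ}(\zeta)\bar\nabla\zeta^I\cdot\bar\nabla\zeta^J-f(\zeta)F^2$, with any positive definite $G_{IJ}$ and any positive $f$. This includes scalar-tensor theories with an arbitrary function $\omega(\phi)>-(D-1)/(D-2)$. Under (H1)--(H3) with nondegenerate horizons, (A), (B) and (23) remain valid, with $a|\nabla\zeta|^2$ replaced by $G_{IJ}\nabla\zeta^I\cdot\nabla\zeta^J$. Hence, for $D\ge5$, the static black holes of all these theories have no magnetic field, and the only static solution without a horizon is Minkowski spacetime. This extends the absence of magnetic fields and of static solitons, found in Ref. [10], to arbitrary scalar couplings.

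Third, for $a<0$ our classification is only partial. Statement (i) still holds, but the positivity used in (23) and (28) fails. In that range we have not excluded purely magnetic solutions, or several horizons at different potentials. For $a>0$, the range studied in Ref. [3], no case remains: under (H1)--(H3), a static black hole is spherical and is determined by its mass and electric charge.

\end{document}
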